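# The Price of Full Incentive Compatibility in the Auto-bidding World

Claude

*Autonomous unpublished manuscript*

## Abstract

An advertiser who uses an auto-bidder can do more than misreport a budget or a target. It can split its campaign, distort its values, or bid so as to drain its rivals' budgets, knowing that their auto-bidders will adjust. We ask how much efficiency a per-query auction must give up to make all such manipulations nearly useless.

We construct an auction with price of anarchy (PoA) at most $3k+1$, for any $k\ge 1/3$, in which no manipulation improves an advertiser's payoff by a factor above $1+10/k$. This holds for any number of advertisers with budget and target cost-per-acquisition constraints. Without targets the factor is $1+O(1/k^2)$, and we prove that no symmetric, scale-invariant auction does better, up to logarithmic factors. In that setting the optimal PoA for a gain of at most $1+\varepsilon$ is therefore $\varepsilon^{-1/2}$, up to logarithms. Truthful auctions are far from this frontier: with $n$ advertisers, the product of their gain factor and their PoA is at least $n$.

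The upper bounds rest on two laws of demand for auto-bidders. The general lower bound uses a separation argument, which produces shadow prices for an advertiser's own spend and for that of its rivals.

## 1 Introduction

In auto-bidding, an advertiser states a few constraints, and an agent turns them into bids for a large number of separate auctions. The agents then settle into an equilibrium. An advertiser who anticipates this equilibrium may prefer to mislead its own agent.

Alimohammadi, Mehta and Perlroth (2023) formalized this concern. They call an auction *auto-bidding incentive compatible* (AIC) if no advertiser gains by misreporting its budget or its target cost-per-acquisition (tCPA). They show that the second price auction (SPA) and the first price auction (FPA) are not AIC, while FPA restricted to uniform bidding is. They also point out a limit of this positive result: it says nothing about an advertiser who splits one campaign into several.

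A platform needs the stronger guarantee, under which an advertiser has nothing to gain from *any* way of using the system. We therefore let one advertiser replace its bids by arbitrary ones, after which all other auto-bidders return to equilibrium. The largest factor by which this can raise its payoff is the *incentive ratio* of the auction. A lottery that ignores the bids has ratio $1$ and PoA $n$. The question is what lies between the lottery and the standard auctions.

### 1.1 Main Results

Section 2 shows that SPA, and FPA with uniform bidding, both have unbounded incentive ratio.

Section 4 introduces the *cube-root auction*. It has one parameter $k$, sees only the bids on the current query, and is run with uniform bidding. It has a unique equilibrium outcome, is exactly AIC for value maximizers, and has the guarantees in Table 1 (Theorem 4.1). None of them assumes a large or competitive market. With $k=1/3$ it has PoA at most $2$ and a constant incentive ratio. If each query has $K$ identical slots, it has PoA at most $5/2$ and ratio at most $1+20/K$ (Corollary 4.5).

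Section 5 shows that no truthful, symmetric, scale-invariant auction comes close (Theorem 5.1). Any such auction with constant PoA can be manipulated by a factor $\Omega(n)$.

Section 6 drops truthfulness and proves a lower bound for all symmetric, scale-invariant auctions (Theorem 6.1). In particular, an incentive ratio of exactly $1$ forces a PoA of $\Omega(n/\log^2 n)$, nearly that of the lottery.

| Per-query auction | PoA | Incentive ratio |
|---|---|---|
| Cube-root, budgets and targets | $\le 3k+1$ | $\le 1+10/k$ |
| Cube-root, no targets | $\le 3k+1$ | $1+O(1/k^2)$ |
| Any symmetric, scale-invariant rule, $n$ large | $\le k$ | $\ge 1+\Omega\big(1/(k^2\log^7k)\big)$ |
| Any truthful rule of this kind | $\le k$ | $\ge n/k$ |

*Table 1: Main results.*

Without targets, these bounds determine the optimal trade-off up to logarithmic factors. With targets they leave a gap: the best PoA for ratio $1+\varepsilon$ lies between $\tilde\Omega(\varepsilon^{-1/2})$ and $O(1/\varepsilon)$. We do not close this gap, and we prove no lower bound for asymmetric auctions.

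### 1.2 Related Work

The auto-bidding model, and the PoA bound of $2$ for SPA, are due to Aggarwal, Badanidiyuru and Mehta (2019). Following the paper of Alimohammadi et al., Liaw and Zhu (2025) study weaker forms of AIC, and Feng, Lucier and Slivkins (2024) analyze the game in which budgets are reported strategically. Liu, Shen and Wang (2026) give a market-clearing mechanism that is incentive compatible for budgets and targets together, when values are public. These papers concern reports of constraints.

Richer manipulations have been studied for particular auctions. Conitzer et al. (2022a) give an SPA example in which a bidder profits from depleting a rival's budget, a tactic related to the vindictive bidding of Zhou and Lukose (2007). Kolumbus and Nisan (2022) study users who mislead their own learning agents. Fikioris, Sivan and Tardos (2026) bound what an optimizer can earn against a pacing learner by a Stackelberg value. We instead compare the manipulator's payoff with its honest payoff, and we optimize over auctions.

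The closest positive results concern budgets alone. FPA with uniform bidding then yields a linear Fisher market (Conitzer et al., 2022b), whose incentive ratio is $2$ (Chen et al., 2012). Li and Tang (2024) prove a similar factor $2$ for dividing a budget among sellers. Partial Allocation (Cole, Gkatzelis and Goel, 2013) is truthful, and Bei et al. (2023) interpolate between it and the Fisher market. Those mechanisms ration each buyer using all reports on all items, so they are not per-query auctions.

Our construction borrows three classical ideas. Manipulation matters little when each buyer is small (Roberts and Postlewaite, 1976). Demand is monotone when the curvature of utility is below $4$ (Milleron, 1974; Mitjuschin and Polterovich, 1978). A uniform price can be set by the total payment (Shapley and Shubik, 1977; Kelly, 1997). Lemma 4.3 extends the second idea, in quantitative form, to tCPA constraints.

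## 2 Warm Up: Splitting a Campaign Pays!

**SPA.** Take three blocks of queries, each of length one, and a number $H\ge4$. Two advertisers have values $v_1=(2,H,1)$ and $v_2=(1,2H,H^3)$, and budgets $B_1=1$ and $B_2=H+1$. Bidding these values is an equilibrium in which both budgets are spent. Advertiser 1 wins only the first block and gets value $2$.

Now advertiser 1 moves the third block to a separate campaign that bids $H+1$. It still loses that block, so the change is free. But advertiser 2 now spends its whole budget there, and the multiplier $1/(2H+1)$ is an equilibrium response. Advertiser 1 wins the first two blocks for a total price of $1$, and its value rises to $H+2$.

**FPA with uniform bidding.** Take two blocks, of lengths $1$ and $1/(3\eta)$, with $0<\eta\le1/3$. Let $v_1=(1,1)$ and $v_2=(0,1+\eta)$, and give both advertisers the target $1$. In equilibrium both bid their values, and advertiser 1 gets value $1$. If it bids $\eta$ on the first block and $1+2\eta$ on the second, it still meets its target, and gets value $1+1/(3\eta)$.

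In the first example, a free bid changes a rival's spending. In the second, an uncontested winner pays too much and profits from shading. A robust auction has to limit both effects.

## 3 Model

There are $n$ advertisers. The queries form an interval $Q$, and $\int$ denotes integration over $Q$. Values $v_a(q)\ge0$ and bids are constant on each of finitely many *blocks*, which may be subdivided.

Every query is sold by the same *auction rule*. The rule maps bids $b\in\mathbb R_+^n$ to allocation probabilities $X_a(b)\geq 0$ and expected payments $P_a(b)$, where
$$\sum_aX_a\le1,\qquad 0\le P_a\le b_aX_a,\qquad X_a=0\ \text{ if }b_a=0 .$$
The rule is *symmetric* if permuting the bids permutes the outcome. It is *scale-invariant* if $X(tb)=X(b)$ and $P(tb)=tP(b)$ for all $t>0$. Advertiser $a$ obtains value $V_a=\int v_aX_a$ and has spend $S_a=\int P_a$.

### Advertisers

Advertiser $a$ has a budget $B_a$, a target $T_a$ and a cap $c_a$. Each lies in $(0,\infty]$, and at least one is finite. An outcome is *feasible* for $a$ if $S_a\le B_a$ and $S_a\le T_aV_a$, where an infinite parameter imposes no constraint.

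If $c_a=\infty$, the advertiser is a *value maximizer* with payoff $V_a$. Otherwise it is a *profit maximizer* with payoff $c_aV_a-S_a$. Infeasible outcomes have payoff $-\infty$. A *budget-advertiser* is one for which only $B_a$ is finite.

### Auto-bidder agents

The agent of advertiser $a$ bids $\mu_av_a(q)$, for some multiplier $\mu_a>0$.

**Definition 3.1 (Equilibrium).** Advertiser $a$ is *in equilibrium* if the outcome is feasible for it, $\mu_a\le c_a$, and one of the following holds:
$$S_a=B_a;\qquad \mu_a=c_a;\qquad S_a=T_aV_a\text{ and }\mu_a\ge T_a .$$
An *equilibrium* is a profile of multipliers at which all advertisers are in equilibrium.

This is the usual pacing equilibrium. Letting ties be broken endogenously would only add equilibria, so it would not affect our lower bounds.

### Incentive Ratio and Price of Anarchy

**Definition 3.2 (Incentive ratio).** A *manipulation* by advertiser $a$ consists of arbitrary bids $b_a'(\cdot)$, together with multipliers at which all other advertisers are in equilibrium given these bids. The *incentive ratio* of a rule is the least $\Gamma$ such that, in every instance, no manipulation gives an advertiser more than $\Gamma$ times its payoff in any equilibrium.

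Manipulations include misreporting constraints, misreporting values, and running separate campaigns on disjoint sets of queries. An advertiser always has one bid per query.

Let $\tau_a=\min\{T_a,c_a\}$. The *liquid welfare* of an allocation is $\mathrm{LW}=\sum_a\min\{B_a,\tau_aV_a\}$, with $\infty\cdot0=0$. The PoA is the supremum, over instances and equilibria, of the optimal liquid welfare divided by the equilibrium liquid welfare.

Consider a single block on which the values are $b$, and let every advertiser have cap $1$ and no other constraint. This instance shows that every rule with PoA at most $k$ satisfies
$$\sum_ab_aX_a(b)\ \ge\ \frac1k\max_ab_a\qquad\text{for all }b. \tag{1}$$

## 4 The Cube-Root Auction

Fix $k>0$. Given bids $b\ne0$, let the *price* $r>0$ be the unique solution of
$$\sum_az_a=k,\qquad\text{where }\ z_a=\big((b_a/r)^{1/3}-1\big)_+ .$$
The *cube-root auction* sets
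$$X_a=\frac{f(z_a)}k,\qquad P_a=\frac{rz_a}k,\qquad\text{where }\ f(z)=\frac{1-(1+z)^{-2}}2 .$$

One can think of $k$ tokens, sold at a uniform price and converted into probability at a diminishing rate. Since $f'(z)=(1+z)^{-3}$, the *holding* $z_a$ maximizes $b_af(z)-rz$ over $z\ge0$. Hence $P_a\le b_aX_a$. Also $\sum_aX_a\le1$, because $f(z)\le z$. The revenue from the query is $r$, and the rule is symmetric and scale-invariant.

**Theorem 4.1.** *For any number of advertisers, the cube-root auction has the following properties.*

1. *An equilibrium exists, and its outcome is unique. No value maximizer gains by misreporting its constraints.*
2. *The PoA is at most $1+\max\{1,3k\}$.*
3. *No manipulation multiplies an advertiser's payoff by more than $1+10/k$.*
4. *If no rival of the manipulator has a finite target, the factor is at most $1+C/k^2$, for an absolute constant $C$.*

Uniform bidding is not an exact best response in this auction, but it is nearly one. To see this, freeze the rivals' bids by treating their multipliers as caps, and apply part 4.

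### 4.1 Proof of Theorem 4.1

Step 1 bounds the PoA. Step 2 describes how an auto-bidder's holdings respond to prices. Step 3 applies this description to the manipulator's rivals, and Step 4 refines the resulting bound. Existence is proved in Appendix A, which also covers the market that remains after one advertiser fixes its bids.

#### Step 1: Welfare

**Lemma 4.2.** *Let $x^*$ be an allocation with $x_a^*(q)\le\theta$ for all $a$ and $q$. Then $\mathrm{LW}(x^*)$ is at most $1+\max\{1,3k\theta\}$ times the liquid welfare of any equilibrium.*

*Proof.* Call $a$ *saturated* if $\tau_aV_a\ge B_a$ in the equilibrium. An unsaturated advertiser has $S_a\le\tau_aV_a<B_a$, so $\mu_a\ge\tau_a$. Put $y=\tau_av_a(q)$. Then $2kX_a\ge1-(r/y)^{2/3}$ whenever $y>0$, and the AM–GM inequality gives
$$y(1-2kX_a)\le y^{1/3}r^{2/3}\le\tfrac13y+\tfrac23r .$$
Thus $y\le3kyX_a+r$. Multiply by $x_a^*$, integrate, and sum over the unsaturated advertisers. Since $\int r=\sum_aS_a$,
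$$\mathrm{LW}(x^*)\le\sum_{\text{saturated}}B_a+3k\theta\sum_{\text{unsaturated}}\tau_aV_a+\sum_aS_a .$$
The last sum is at most the equilibrium liquid welfare. ∎

Taking $\theta=1$ proves part 2.

#### Step 2: Two laws of demand

Fix one advertiser, and a price function $r$ that is positive wherever $v>0$. A multiplier $\mu$ gives holdings $z=((\mu v/r)^{1/3}-1)_+$, spend $S=\frac1k\int rz$ and value $V=\frac1k\int vf(z)$. The advertiser's *demand* at $r$ is the holding given by the largest feasible $\mu\le c$. Appendix A shows that this multiplier is continuous in $r$, and that an advertiser in equilibrium holds its demand.

For two price functions $r$ and $r'$, define on each query
$$\bar r=\max\{r,r'\},\qquad\delta=\frac{|r'-r|}{\bar r}.$$

**Lemma 4.3.** *The demands $z$ at $r$ and $z'$ at $r'$ of any advertiser satisfy*
$$\int(r'-r)(z'-z)\le-\frac1{56}\int\bar r\,\delta^2z .$$

*Proof.* We may ignore queries with $v=0$. Let $\gamma=1/28$, and join $r$ to $r'$ by the path on which $r_t^{1-\gamma}$ is affine in $t\in[0,1]$. On this path $h=r_t^{-\gamma}\dot r_t$ is constant in $t$. We show that $\int hr_t^\gamma z_t$ is non-increasing, where $z_t$ is the demand at $r_t$.

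The multiplier $\mu_t$ is continuous and semialgebraic in $t$. So, after removing finitely many points, $[0,1]$ splits into intervals on which $\mu_t$ is differentiable, the set $\{z_t>0\}$ is fixed, and one fixed constraint is tight. Work on one such interval, and assume that the set is nonempty. Drop the index $t$ and integrate only over this set. Put
$$\rho=\dot r/r,\qquad\sigma=\dot\mu/\mu,\qquad R=\int rz,\qquad W=\int r(1+z)(\sigma-\rho)^2 .$$
Since $\dot z=(1+z)(\sigma-\rho)/3$,
$$\frac d{dt}\int hr^\gamma z=\int r\rho\dot z+\gamma\int rz\rho^2=\sigma\int r\dot z-\frac W3+\gamma\int rz\rho^2 . \tag{2}$$

Let $\beta=1-T/\mu$ if the tight constraint is the target, and let $\beta=1$ otherwise. We claim that
$$\sigma\beta\int r\dot z=-\sigma\int rz\rho\qquad\text{and}\qquad\int\frac{rz^2}{1+z}\le\beta R . \tag{3}$$
If the cap is tight, the identity holds because $\sigma=0$. Otherwise it follows by differentiating the tight constraint, using $\mu vf'(z)=r$.

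The inequality in (3) is trivial when $\beta=1$. For a tight target, $\beta=1-R/M$, where
$$M=\int\mu vf(z)=\int rz(1+z)(1+z/2)\ge\int rz(1+z).$$
In particular $\beta>0$. By Cauchy–Schwarz, $\int rz/(1+z)\ge R^2/M$. Subtracting this from $R$ proves the claim.

Let $y=|\sigma|\sqrt{R/\beta}$. By (3) and Cauchy–Schwarz,
$$\sigma\int r\dot z=-y^2+\frac\sigma\beta\int rz(\sigma-\rho)\le-y^2+y\sqrt W .$$
By the triangle inequality, $\int rz\rho^2\le(y+\sqrt W)^2$. So (2) is at most
$$-y^2+y\sqrt W-\frac W3+\frac{(y+\sqrt W)^2}{28}=-\frac{(9y-5\sqrt W)^2}{84}\le0 .$$

Returning to the endpoints $r$ and $r'$, we have shown that $\int h(r'^\gamma z'-r^\gamma z)\le0$, where $h=\int_r^{r'}s^{-\gamma}ds$. Whichever of the two prices is larger,
$$hr'^\gamma\ge r'-r\qquad\text{and}\qquad hr^\gamma\le r'-r-\tfrac\gamma2\bar r\delta^2 .$$
The second bound holds because $|1-(r/s)^\gamma|\ge\gamma|s-r|/\bar r$ for $s$ between $r$ and $r'$. Substituting these two bounds proves the lemma. ∎

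Without a target, price changes can also be weighted in a concave way. Define
$$\alpha=1-(1-\delta)^{1/3}\in[\delta/3,\delta],\qquad\psi(\alpha)=\min\{k\alpha,\sqrt\alpha\}.$$
On each query, let $z_{\rm hi}$ be the holding at the higher of the two prices, and $z_{\rm lo}$ the holding at the lower one.

**Lemma 4.4.** *The demands of an advertiser with $T=\infty$ satisfy*
$$\int\bar r\,\psi(\alpha)\big[z_{\rm hi}-(1-\alpha/3)z_{\rm lo}\big]\le0 .$$

The proof is in Appendix B.

#### Step 3: The gain from a manipulation

Summing Lemma 4.3 over all advertisers shows that any two equilibria have the same prices. They therefore have the same holdings, which proves uniqueness.

Now fix an equilibrium and a manipulation by advertiser 1, with primes marking quantities after the manipulation. We may discard queries that nobody values, so $r>0$. Let $z$ and $z'$ be the holdings of advertiser 1, and let $\Delta=z'-z$. Its rivals hold $Z=k-z$ and $Z'=Z-\Delta$ in total. If nobody bids on a query after the manipulation, set $r'=0$ and $z'=k$. This can only overstate the manipulator's value.

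Let $\mu$ be its equilibrium multiplier, and define
$$U=\mu V-S=\frac1k\int\frac{rz^2(3+z)}2,\qquad G=\mu V'-S'-U .$$
Then $kG=\int[(r-r')z'-D]$, where
$$D=r\Delta-\mu v\,\big(f(z')-f(z)\big)\ \ge\ \frac{r\Delta^2}{1+z'} . \tag{4}$$
Indeed, if $z>0$ then $\mu v=r(1+z)^3$, and $D=r\Delta^2(3+2z'+z)/(2(1+z')^2)$. If $z=0$ then $\mu v\le r$, so $D$ is at least this expression.

Write $(r-r')z'=(r-r')z+(r'-r)(Z'-Z)$, and sum Lemma 4.3 over the rivals. This gives
$$kG\le\int\Big[(r-r')z-\frac{\bar r\delta^2Z}{56}-\frac{r\Delta^2}{1+z'}\Big]. \tag{5}$$
Where $r'\ge r$, the first two terms are non-positive. Where $r'<r$, their sum is at most $r\min\{z,14z^2/Z\}$. Averaging these two bounds with weights $z/k$ and $Z/k$ gives $15rz^2/k$. Since $kU\ge\frac32\int rz^2$,
$$G\le\frac{10}kU-\frac1k\int\frac{r\Delta^2}{1+z'} . \tag{6}$$

We next show that any bound $G\le\varepsilon U$ limits a feasible manipulation to a factor $1+\varepsilon$.

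* If $S=B$, then $S'\le S$. Hence $\mu(V'-V)\le G\le\varepsilon\mu V$.
* If $S=TV$ and $\mu>T$, then $(\mu-T)V'\le U+G\le(1+\varepsilon)(\mu-T)V$.
* If $S=TV$ and $\mu=T$, then $U=0$, so $z\equiv0$. Feasibility gives $G\ge0$, so (6) forces $z'\equiv0$.

In each case $V'\le(1+\varepsilon)V$ and $S'\le(1+\varepsilon)S$, which settles value maximizers. The payoff of a profit maximizer after the manipulation is $\frac c\mu(U+G)+(\frac c\mu-1)S'$. Either $\mu=c$ or one of the three cases applies, so this is at most $(1+\varepsilon)(cV-S)$. Part 3 follows.

To finish part 1, suppose that a value maximizer misreports its constraints, and so bids uniformly with some multiplier $\mu'$.

If $\mu'\ge\mu$ and the outcome is feasible, add the cap $\mu'$ to its true constraints. Both the old and the new profile are then equilibria, so they have the same outcome.

If $\mu'<\mu$, the formula for holdings gives $(r'-\frac{\mu'}\mu r)\Delta\le0$ on each query. Together with Lemma 4.3 for the rivals, this yields
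$$\Big(\frac{\mu'}\mu-1\Big)\int r\Delta\ \ge\ \int(r'-r)\Delta\ \ge\ 0 .$$
Hence $\int r\Delta\le0$, and (4) gives $V'\le V$.

#### Step 4: The quadratic bound

Suppose that no rival has a target, and let $\varphi=\psi(\alpha)/224$. Sum Lemma 4.4 over the rivals, divide by $224$, and subtract the resulting non-positive quantity from the right side of (5). We get $kG\le\int E$, where
$$\frac E{r'}=-\delta z-\frac{\delta^2Z}{56}-\frac{(1-\delta)\Delta^2}{1+z'}+\varphi\Delta-\frac{\varphi\alpha Z}3\qquad\text{if }r'\ge r,$$
$$\frac Er=\delta z-\frac{\delta^2Z}{56}-\frac{\Delta^2}{1+z'}-\varphi\Big(1-\frac\alpha3\Big)\Delta-\frac{\varphi\alpha Z}3\qquad\text{if }r'<r .$$

We use the estimate
$$\varphi|\Delta|-\frac{\Delta^2}{2(1+z')}\ \le\ \varphi^2(1+z)\ \le\ \delta z+\frac{\varphi\alpha Z}6 . \tag{7}$$
For the first inequality, if $|\Delta|\le1+z$, use $1+z'\le2(1+z)$ and maximize over $|\Delta|$. Otherwise $1+z'\le2\Delta$, and the left side is negative. The second inequality follows from $\varphi\le1/224$, $\varphi^2\le\alpha/224^2$ and $\varphi\le\alpha(z+Z)/224$.

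First let $r'\ge r$. If $\delta\ge1/2$, then $\varphi\Delta\le Z/224\le\delta^2Z/56$. If $\delta<1/2$, then (7) applies. In both cases $E\le0$.

Now let $r'<r$. By (7), $\delta\le3\alpha$ and $Z=k-z$,
$$\frac Er\le2\delta z-\frac{\varphi\alpha Z}6\le7\alpha z-\frac{k\alpha\psi(\alpha)}{1344}.$$
Maximizing over $\alpha$ gives $O(z^2/k^2)$ when $\psi=k\alpha$, and $O(z^3/k^2)$ when $\psi=\sqrt\alpha$. Hence $G=O(U/k^2)$, and the conversion in Step 3 proves part 4. We have not tried to optimize the constant. ∎

### 4.2 Several Slots

The loss of efficiency comes from the limit $1/(2k)$ on each advertiser's share. It reduces to a constant when the environment already imposes such a limit.

**Corollary 4.5.** *Suppose that each query has $K$ identical slots, of which an advertiser can take at most one. There is an auction with PoA at most $5/2$ and incentive ratio at most $1+20/K$. Without targets, its incentive ratio is $1+O(1/K^2)$.*

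*Proof.* Take $k=K/2$, and multiply $X$ and $P$ by $K$. The resulting probabilities are at most $1$ and sum to at most $K$, so they can be realized by a random assignment. This is the single-slot market with all lengths multiplied by $K$. Apply Theorem 4.1, and Lemma 4.2 with $\theta=1/K$. ∎

**Remark 4.6.** When all advertisers are budget-advertisers, liquid welfare is uninformative, but Lemma 4.2 still gives a guarantee. The equilibrium remains one if each budget is replaced by the target $S_a/V_a$. For $k\ge1/3$, every allocation $x^*$ therefore satisfies $\sum_aB_aV_a^*/V_a\le(3k+1)\sum_aB_a$. By AM–GM, the budget-weighted Nash welfare is within a factor $3k+1$ of optimal.

## 5 Truthful Auctions

A rule is *truthful* if $X_a$ is non-decreasing in $b_a$ and $P_a(b)=b_aX_a(b)-\int_0^{b_a}X_a(t,b_{-a})\,dt$ (Myerson, 1981). We show that the first attack of Section 2 works against every symmetric, scale-invariant rule of this kind.

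**Theorem 5.1.** *A truthful, symmetric, scale-invariant rule for $n$ advertisers with PoA at most $k$ has incentive ratio at least $n/k$.*

*Proof.* Suppose first that the rule never charges. Then $X_1(t,1,\dots,1)$ does not depend on $t>0$, so it is at most $1/n$. Letting $t\to\infty$ in (1) gives $k\ge n$, and there is nothing to prove.

Otherwise, let $l$ be the least number of positive bids in a profile with a positive payment. By scale-invariance a lone bidder pays nothing, so $l\ge2$. We claim that some profile $b$ with support $\{1,\dots,l\}$ satisfies
$$\sum_{a\ne1}P_a(b)>2n\,P_1(b). \tag{8}$$

If not, then by symmetry the $l$ payments are within a factor $2n$ of one another in every profile with this support. Start from such a profile in which all $l$ payments are at least $p>0$. For $y<1$, multiply $b_2,\dots,b_l$ by $1/y$, one at a time. Raising a bid does not lower that bidder's payment, so each step divides the smallest payment by at most $2n$. After rescaling,
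$$P_1(yb_1,b_{-1})\ge yp/(2n)^{l-1}.$$
But Myerson's formula gives $P_1(yb_1,b_{-1})\le yb_1\big(X_1(yb_1,b_{-1})-X_1(0^+,b_{-1})\big)=o(y)$ as $y\to0$. This contradiction proves (8).

Fix small $\theta,\eta>0$, and build an instance from three groups of blocks.

* A *contested* block has length $1$, and all values on it are $1$.
* *Auxiliary* blocks, of total length $\theta$, carry all permutations of $b$ equally.
* On *trap* blocks, advertiser 1 has value $0$. The values of its rivals run equally through all permutations of $(b_2,\dots,b_n)/\eta$.

At multipliers $1$ the trap blocks are free, since they attract only $l-1$ positive bids. All advertisers therefore have the same spend $B>0$. Make them budget-advertisers with budget $B$, so that these multipliers form an equilibrium. Advertiser 1 gets value at most $1/n+O(\theta)$.

Now let advertiser 1 bid $b_1$ on the trap blocks and use the multiplier $\sqrt\eta$ elsewhere. Let every rival use the multiplier $\eta$. Outside the trap, every advertiser spends $O(\sqrt\eta)$. Choose the length of the trap so that each rival spends exactly $B$ in total. The rivals are then in equilibrium.

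By (8), advertiser 1 pays at most $B/2$ on the trap, so it is within its budget for small $\eta$. By (1), it wins at least $1/k-\sqrt\eta$ of the contested block. Let $\eta\to0$ and then $\theta\to0$. ∎

**Remark 5.2.** The bound is tight up to a constant for $4\le k\le n$. With $\theta=2/k$, sell a share $\theta$ of each query by SPA, and give each positive bidder a free share $(1-\theta)/n$. The free share bounds the incentive ratio by $1+n\theta/(1-\theta)\le1+4n/k$. For $y\le b_a$ we have $\theta y\le yX_a+\sum_{a'}P_{a'}$, so the proof of Lemma 4.2 bounds the PoA by $2/\theta=k$.

## 6 Beyond Truthful Auctions

We now show that the quadratic dependence in Theorem 4.1 is optimal. No continuity or monotonicity of the rule is assumed.

**Theorem 6.1.** *There are absolute constants $C,c>0$ with the following property. Let $k\ge2$ and $n\ge Ck\log^2k$. Every symmetric, scale-invariant rule for $n$ advertisers with PoA at most $k$ has incentive ratio at least $1+c/(k^2\log^7k)$. This holds even if both quantities are measured only on instances without targets.*

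Combining this with Theorem 4.1 gives the optimal trade-off.

**Corollary 6.2.** *Consider instances without targets. For small $\varepsilon$ and $n\ge\varepsilon^{-1/2}$, the least PoA of a symmetric, scale-invariant rule with incentive ratio at most $1+\varepsilon$ is*
$$O(\varepsilon^{-1/2})\qquad\text{and}\qquad\Omega\big(\varepsilon^{-1/2}/\log^{7/2}(1/\varepsilon)\big).$$

The exponent has a simple explanation. Changing a bid by a fraction $\eta$ costs the manipulator about $\eta^2$ of its value. It moves the multipliers of about $k$ rivals by $\eta/k$, and the manipulator gains that much. The best choice, $\eta\approx1/k$, yields $1/k^2$. The proof shows that every rule admits such a deviation.

### 6.1 Proof of Theorem 6.1

Let $\ell=\lceil\log_22k\rceil$ and $m=\lceil16k\rceil$. Suppose that the incentive ratio is at most $1+\varepsilon$, where $\varepsilon=c'/(k^2\ell^7)$ for a small absolute constant $c'$. Put
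$$s=640\,\varepsilon\ell,\qquad L=20480\,\lceil k\ell\rceil .$$
Constants in $O(\cdot)$ are absolute and do not depend on $c'$. Besides advertiser 1, we use a set $J$ of $L$ *victims* and a *background* of at least $m+\ell L$ further advertisers. The bound on $n$ allows this.

Write $X(t;w)$ and $P(t;w)$ for the outcome of a bid $t$ against a list $w$ of other bids, padded with zeros. Let $\mathbf 1_m$ be the list of $m$ unit bids. Symmetry and (1) give
$$X(1;w)\le\frac1{16k}\ \text{ if }w\text{ contains }\mathbf 1_m,\qquad X(t;\mathbf 1_m)\ge\frac1{2k}\ \text{ if }t\ge2k . \tag{9}$$
If the rule never charges, a profit maximizer with value $1$ who faces $\mathbf 1_m$ gains a factor of at least $8$ by bidding $2k$. So we may assume that some payment is positive. From here on, the manipulator is a budget-advertiser.

#### Step 1: Shadow prices

A *move* is a pair of profiles $(b,b')$ in which $b_1>0$, $b_J'=e^{-s}b_J$, and the background bids are unchanged. A move is *quiet* if $b_J=0$. With each move we associate three numbers:
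$$g=b_1X_1(b')-(1+\varepsilon)b_1X_1(b),\qquad p=P_1(b')-P_1(b),\qquad j=\sum_{a\in J}\big(P_a(b')-P_a(b)\big).$$

**Lemma 6.3.** *There are $\lambda>0$ and $\kappa\in[0,\infty]$ such that $g\le\lambda p$ for every quiet move, and every move satisfies*
$$\lambda j\le\kappa(\lambda p-g). \tag{10}$$
*When $\kappa=\infty$, inequality (10) is read as $g\le\lambda p$.*

*Proof.* We first claim that no positive combination of quiet moves has $g>0$ and $p\le0$. Given such a combination, create one block for each move, with values $b$ and length equal to its weight. Add a very short block on which advertiser 1 pays a positive amount and will not change its bid. Set its budget equal to its spend at multiplier $1$, and give all others cap $1$ and no other constraint. The multipliers $1$ form an equilibrium. Bidding $b_1'$ on each block is feasible and gains more than $1+\varepsilon$, a contradiction.

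By (9), the quiet move from bid $1$ to bid $2k$ against $\mathbf 1_m$ has $g>0$. Hence $P(2k;\mathbf 1_m)>0$, and withdrawing the bid $2k$ is a quiet move with $p<0$.

Separate the convex cone generated by the quiet pairs $(g,p)$ from the open quadrant $\{g>0,\,p<0\}$. The move with $p<0$ forces a positive coefficient on $g$. So $g\le\lambda_0p$ for all quiet moves, for some $\lambda_0\ge0$. The move with $g>0$ shows that any such constant is positive.

Next we claim that no positive combination of moves has $g>0$, $p<0$ and $j>0$. Given one, average it over all permutations of $J$, and create blocks as before. Add a very short block on which advertiser 1 bids $2k$ against $m$ unit bids from the background.

Also add blocks valued only by victims, which carry all permutations of $(2k,\mathbf 1_m)$ equally. On these blocks each victim pays a positive amount, and this amount falls by the factor $e^{-s}$ when all victims' bids do. Choose their length so that each victim's total spend is the same before and after the moves.

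Make advertiser 1 and the victims budget-advertisers, with budgets equal to their spends at multipliers $1$. Give the background cap $1$. The multipliers $1$ form an equilibrium. After advertiser 1 switches to the bids $b_1'$, the victims are in equilibrium at $e^{-s}$. This manipulation gains more than $1+\varepsilon$, a contradiction.

Separation now gives a nonzero vector $(\nu,\lambda_1,\zeta)\ge0$ with $\nu g-\lambda_1p+\zeta j\le0$ for all moves. If $\nu>0$, normalize $\nu=1$, and take $\lambda=\lambda_1$ and $\kappa=\lambda_1/\zeta$. If $\nu=0$, the quiet move with $p<0$ gives $\lambda_1=0$, so $j\le0$ for all moves. In that case take $\lambda=\lambda_0$ and $\kappa=0$. ∎

From now on we multiply all payments by $\lambda$, so that $\lambda=1$. Fix a list $w$ of at most $m+\ell L$ bids, and omit it from the notation. The quiet moves say that the rule is almost truthful:
$$y\big(X(y')-(1+\varepsilon)X(y)\big)\le P(y')-P(y)\qquad(y>0,\ y'\ge0). \tag{11}$$
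Taking $y'=0$ gives $P(y)\le2yX(y)$. Adding (11) to its copy with $y$ and $y'$ exchanged gives
$$(y'-y)\big(X(y)-X(y')\big)\le\varepsilon\big(yX(y)+y'X(y')\big).$$
It follows that
$$X(y')\ge(1-3\varepsilon)X(y)\qquad\text{whenever }y'\ge2y>0. \tag{12}$$

#### Step 2: Some bids pay a substantial price

**Claim 6.4.** *Suppose that $w$ contains $\mathbf 1_m$, and that $X(t_0)\ge\chi\ge1/(4k)$ for some $t_0\le2^h$, where $0\le h\le4\ell$ is an integer. Then there is $t\in[4,2^{h+2}]$ such that every $\tau\in[t,2t]$ satisfies*
$$X(\tau)\ge\frac\chi8,\qquad P(\tau)\ge\frac{\tau X(\tau)}{160\,\ell}.$$

*Proof.* By (9) and (12), $X(1)\le\chi/4$ and $X(2^{h+1})\ge\chi/2$. So $\max\{X,\chi/4\}$ at least doubles between $1$ and $2^{h+1}$. Hence some $y\in\{1,2,4,\dots,2^h\}$ has $X(2y)\ge\chi/4$ and $X(2y)\ge2^{1/(5\ell)}X(y)$.

Let $t=4y$. For $\tau\in[t,2t]$, (12) gives $X(\tau)\ge(1-3\varepsilon)X(2y)\ge\chi/8$. Then (11) gives
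$$P(\tau)\ge y\big(X(\tau)-(1+\varepsilon)X(y)\big)\ge\frac{\tau X(\tau)}8\Big(1-\frac{1+\varepsilon}{1-3\varepsilon}\,2^{-1/(5\ell)}\Big).$$
The last factor is at least $1/(20\ell)$ when $\varepsilon\le1/(100\ell)$. ∎

#### Step 3: The victims' spending matters to the manipulator

We show that $\kappa=O(k\ell)$. Apply Claim 6.4 with $w=\mathbf 1_m$, $t_0=2^\ell$ and $\chi=1/(2k)$. Let advertiser 1 bid the resulting $t$, let $m$ victims bid $1$, and consider the move that multiplies all bids by $e^{-s}$.

Write $X$ and $P$ for the initial outcome of advertiser 1. The claim gives $P=\Omega(1/(k\ell))$, and the victims pay at most $2$ in total. By scale-invariance and the choice of $s$,
$$p-g=-(1-e^{-s})P+\varepsilon tX\le-\tfrac12(1-e^{-s})P,\qquad j\ge-2(1-e^{-s}).$$
So (10) forces $\kappa\le4/P=O(k\ell)=O(L)$.

#### Step 4: Crowding must change payments

For $0\le i\le\ell$, let $x_i$ be the supremum of $X(t;w)$ over all $t\le2^{\ell+3i}$ and all lists $w$ made of $\mathbf 1_m$ and at most $iL$ further bids. These numbers are non-decreasing and lie in $[1/(2k),1]$. So $x_{i+1}\le2x_i$ for some $i<\ell$. Put $x=x_i$.

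Choose $t_0$ and $w$ from the definition of $x_i$ with $X(t_0;w)\ge x/2$. Let $t$ be given by Claim 6.4, with $\chi=x/2$ and $h=\ell+3i$. If up to $L$ bids, each at most $2t$, are added to $w$, then each of them receives at most $x_{i+1}\le2x$. Each therefore pays at most $4x$ times its bid.

Let $H=\lfloor1/(2s)\rfloor$, and let $\tau_u=2te^{-us}\in[t,2t]$ for $u=0,\dots,H$. Fix $1\le l<L$. For $y\in[0,1]$, let $b(u,y)$ be the profile in which the background bids $w$, exactly $l$ victims bid $\tau_u$, and advertiser 1 bids $y\tau_u$. Let $\xi(y)$, $\pi(y)$ and $F(y)$ be the averages, over $u=0,\dots,H-1$, of
$$X_1,\qquad P_1/\tau_u,\qquad\sum_{a\in J}P_a/\tau_u$$
at $b(u,y)$. These three quantities are at most $2x$, $4x$ and $4Lx$, respectively. Shifting $u$ by one, or multiplying by $e^{-s}$, changes each average by $O(s)$ times its bound.

For $y>y'\ge0$, apply (10) to the move from $b(u,y)$ to $b(u+1,y')$. Divide by $\tau_u$ and average over $u$. Since $\kappa=O(L)$ and $\varepsilon\le s$,
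$$F(y')-F(y)\le\kappa\big[\pi(y')-\pi(y)+y\big(\xi(y)-\xi(y')\big)\big]+O(sLx).$$
By (11), $\pi(y')-\pi(y)\le-y'\big(\xi(y)-\xi(y')\big)+O(\varepsilon x)$. This also holds trivially for $y'=0$. Therefore
$$F(y')-F(y)\le\kappa\,(y-y')\big(\xi(y)-\xi(y')\big)+O(sLx).$$
Sum this over consecutive points of $\{0,1/N,\dots,1\}$, with $N=\lceil s^{-1/2}\rceil$. The differences of $\xi$ telescope, and we get
$$F(0)-F(1)\le\frac{2\kappa x}N+O(NsLx)=O(\sqrt s\,Lx). \tag{13}$$

Let $\pi_l$ be the average over $u$ of $P/\tau_u$ for one of $l$ bids tied at $\tau_u$ against $w$. By symmetry, $F(0)=l\pi_l$ and $F(1)=l\pi_{l+1}$. Divide (13) by $l$ and sum over $l<L$:
$$\pi_1-\pi_L\le O(\sqrt s\,Lx\log L)=O(\sqrt s\,k\ell^2x).$$

On the other hand, Claim 6.4 gives $\pi_1\ge x/(2560\ell)$. Each of $L$ tied bidders receives at most $1/L$, so
$$\pi_L\le\frac2L\le\frac{4kx}L\le\frac x{5120\,\ell}.$$
Hence $\sqrt s=\Omega(1/(k\ell^3))$, that is, $\varepsilon=\Omega(1/(k^2\ell^7))$. This is a contradiction when $c'$ is small enough. ∎

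## Appendix A: Demand and Existence (Omitted Proofs)

We ignore advertisers whose values are identically zero.

**Demand.** Fix the prices. For small $\mu$ the advertiser holds nothing. Once it holds something, $S$ increases strictly and without bound, $V$ stays bounded, and $dS=\mu\,dV$. In that range, $S-TV$ decreases while $\mu<T$ and increases strictly afterwards.

The feasible multipliers therefore form an interval. Above the largest one, some constraint is strictly violated. Below it, either nothing is held or all constraints are strictly satisfied. So the largest feasible $\mu\le c$ is continuous in the prices.

An advertiser in equilibrium with positive holdings is at this largest multiplier. One with no holdings has either $\mu=c$ or $\mu\ge T$. In the latter case $Tv\le r$ everywhere, so every nonzero holding violates its target. In all cases it holds its demand.

**Existence.** Fix the bids of any subset of the advertisers, possibly empty. For each remaining advertiser, define
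$$e_a(\mu)=\min\{1,\ B_a-S_a,\ T_aV_a-S_a+(T_a-\mu_a)_+\},$$
omitting any term with an infinite parameter. This is continuous for positive multipliers. Because $S_a\le\mu_aV_a$, there is a small $\eta>0$ such that $e_a>0$ whenever $\mu_a=\eta$.

For large $H$, map each $\mu_a$ to the projection of $\mu_a+e_a(\mu)$ onto $[\eta,\min\{c_a,H\}]$. By Brouwer's theorem this map has a fixed point. There $e_a\ge0$, with equality unless $\mu_a=\min\{c_a,H\}$.

The inequality $e_a\ge0$ implies feasibility, so all spends are bounded independently of $H$. The revenue of a query is its price, and there are finitely many blocks, so the prices are bounded too. Every bid is at most $(1+k)^3r$, so $\mu_a<H$ once $H$ is large. Thus $\mu_a=c_a$ or $e_a=0$, and Definition 3.1 holds.

## Appendix B: Proof of Lemma 4.4

We use three properties of $\psi$: it is non-decreasing, $\psi(x)/x$ is non-increasing, and $\psi(x)/\sqrt x$ is non-decreasing. Define
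$$\Psi(u)=\begin{cases}\psi(1-1/u),&u\ge1,\\-\psi(1-u),&u\le1.\end{cases}$$
Then $\Psi$ is non-decreasing, and $\Psi(1/u)=-\Psi(u)$.

Let $\mu$ and $\mu'$ be the multipliers at $r$ and $r'$. Put $\omega=(\mu'/\mu)^{1/3}$ and $\Lambda=\Psi(\omega)$. We prove that on every query
$$\bar r\,\psi(\alpha)\big[z_{\rm hi}-(1-\alpha/3)z_{\rm lo}\big]\le\Lambda\,(r'z'-rz). \tag{14}$$
This suffices. If $\omega>1$, then $\mu<c$, so the budget is exhausted at $r$ and $\int r'z'\le\int rz$. The case $\omega<1$ is symmetric, and $\Lambda=0$ if $\omega=1$. So the right side of (14) has a non-positive integral.

Inequality (14) is trivial where $v=0$, and it is unchanged when the two price functions are exchanged. So we may assume that $r=1$ and $r'=u^3$ with $u\ge1$. Then $\alpha=1-1/u$. Put $p=\psi(\alpha)$ and $A=u(1-\alpha/3)$, and note that $A\ge1+2\alpha/3$. Now (14) reads
$$u^3(p-\Lambda)z'\le(u^2Ap-\Lambda)z .$$

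The formula for holdings gives $z'\ge(\omega/u)z$ when $\omega\ge u$, and in that case $p\le\Lambda$. It gives $z'\le(\omega/u)z$ when $\omega\le u$, and in that case $p\ge\Lambda$. Either way, the left side is at most $u^2\omega(p-\Lambda)z$. It remains to show that
$$\Lambda(\omega-u^{-2})+p(A-\omega)\ge0 . \tag{15}$$

*Case 1: $\omega\ge u$.* Here $\Lambda\ge p$, so the left side of (15) is at least $p(A-u^{-2})\ge0$.

*Case 2: $1\le\omega<u$.* Here $\Lambda\ge p(1-1/\omega)/\alpha$ and $\omega-u^{-2}\ge\omega\alpha$. The first term of (15) is therefore at least $p(\omega-1)\ge p(\omega-A)$.

*Case 3: $\omega<1$.* Put $d=1-\omega$, so that $\Lambda=-\psi(d)$. We have $\omega-u^{-2}\le2\alpha-d$ and $A-\omega\ge2\alpha/3+d$. If $d\ge2\alpha$, both terms of (15) are non-negative.

Otherwise let $x=d/\alpha<2$. Since $\psi(d)\le p\max\{x,\sqrt x\}$, it is enough to show that
$$(2-x)\max\{x,\sqrt x\}\le\tfrac23+x .$$
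For $x\ge1$, the left side is at most $1$. For $x=y^2\le1$, use $y^3\ge\frac34y-\frac14$ to obtain
$$\tfrac23+y^2-2y+y^3\ \ge\ y^2-\tfrac54y+\tfrac5{12}\ \ge\ \tfrac5{12}-\tfrac{25}{64}\ >\ 0 .$$
This proves (15), and with it the lemma. ∎
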